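\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\dd}{\,\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}

\title[Extremal functions and Newton series]{Extremal functions in de Branges and Euclidean spaces\\ via Newton series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carneiro and Littmann on optimal majorants and minorants of exponential type for the Gaussian in de Branges spaces, and of its extensions to $\R^N$ and to radial functions subordinated to the Gaussian. The extremal functions are built from Newton interpolation series in the variable $x^2$. Positivity of the coefficients and one telescoping identity give their convergence, their exponential type, and the sign and decay of the error. The construction needs no Laplace inversion, no contour integration and no information on the spacing of the nodes. We also obtain the uniqueness of the extremal functions without further hypotheses.
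\end{abstract}

\maketitle

\section{Introduction}

In \cite{CL}, Carneiro and Littmann solved the Beurling-Selberg extremal problem for the Gaussian in the metric of a de Branges space, and went on to solve it for a large class of radial functions on $\R^N$. The purpose of this paper is to give a simpler proof of these results in their full generality. They are Theorems \ref{Thm1}, \ref{Thm2} and \ref{Thm3} below, with the numbering and most of the notation of \cite{CL}. The proof of the central one, Theorem \ref{Thm1}, is complete at the end of Section \ref{Sec3}.

\subsection{The extremal problem}
For $\z\in\C^N$ let $\|\z\|$ be the maximum of $|z_1u_1+\dots+z_Nu_N|$ over unit vectors $\uu\in\R^N$. The \emph{exponential type} of an entire function $F$ on $\C^N$ is
$$\tau(F)=\limsup_{\|\z\|\to\infty}\|\z\|^{-1}\log|F(\z)|.$$
By a \emph{minorant of type $\delta$} of a function $\F:\R^N\to\R\cup\{\infty\}$ we mean an entire function $F$ with $\tau(F)\le\delta$ that is real-valued and satisfies $F\le\F$ on $\R^N$. Majorants are defined by the opposite inequality. Given $\nu>-1$, the problem is to minimize the error
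\begin{equation}\label{error}
\int_{\R^N}|\F(\x)-F(\x)|\,|\x|^{2\nu+2-N}\dd\x
\end{equation}
over each of these two classes. We write $U_\nu^{N-}(\delta,\F)$ for the infimum over minorants and $U_\nu^{N+}(\delta,\F)$ for the infimum over majorants.

\smallskip

For Lebesgue measure on the line the subject begins with Beurling and Selberg; see Vaaler's survey \cite{V}. Graham and Vaaler \cite{GV} enlarged the supply of solvable cases by integrating a parameter, and Carneiro, Littmann and Vaaler \cite{CLV} took the Gaussian as the base of such an integration. Weights and higher dimensions entered with Holt and Vaaler \cite{HV}, who linked the problem to de Branges spaces. This link was used for the exponential $e^{-\lambda|\x|}$ in \cite{CL0} and for the Gaussian in \cite{CL}.

\subsection{De Branges spaces}
Our reference for this theory is \cite{B}. An analytic function $F$ on the upper half-plane $\U$ has \emph{bounded type} if it is a ratio of bounded analytic functions. Its \emph{mean type} $v(F)=\limsup_{y\to\infty}y^{-1}\log|F(iy)|$ is additive under products. Put $F^*(z)=\overline{F(\overline z)}$. An entire function $E$ is \emph{Hermite-Biehler} if $|E^*|<|E|$ on $\U$. The Hilbert space $\Hc(E)$ then consists of the entire functions $W$ for which $W/E$ and $W^*/E$ have bounded type and nonpositive mean type, and
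$$\|W\|_E^2=\int_\R|W(x)|^2\,|E(x)|^{-2}\dd x<\infty.$$
Write $E=A-iB$, with $A$ and $B$ \emph{real entire}, that is, entire and real on $\R$. The reproducing kernel of $\Hc(E)$ is
\begin{equation}\label{kernel}
K(w,z)=\frac{B(z)A(\overline w)-A(z)B(\overline w)}{\pi(z-\overline w)},
\end{equation}
and $K(x,x)>0$ at each real $x$ with $E(x)\ne0$ (see \cite[Theorem 19]{B} and \cite[Lemma 11]{HV}).

\subsection{The Gaussian in de Branges spaces}
We consider Hermite-Biehler functions $E$ such that:
\begin{enumerate}
\item[(P1)] $E$ is of bounded type in $\U$;
\item[(P2)] $E$ does not vanish on $\R$;
\item[(P3)] $E^*(z)=E(-z)$, that is, $A$ is even and $B$ is odd;
\item[(P4)] neither $A$ nor $B$ lies in $\Hc(E)$.
\end{enumerate}

\begin{theorem}[Carneiro and Littmann]\label{Thm1}
Let $E$ be a Hermite-Biehler function with {\rm (P1)--(P4)}, let $\lambda>0$, and suppose that $G(x)=e^{-\pi\lambda x^2}$ is integrable with respect to $|E(x)|^{-2}\dd x$. Then every minorant $L$ and every majorant $M$ of $G$ of type $2\tau(E)$ satisfy
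\begin{equation}\label{main}
\int_\R\frac{L(x)}{|E(x)|^{2}}\dd x\le\sum_{A(\xi)=0}\frac{G(\xi)}{K(\xi,\xi)}
\qquad\text{and}\qquad
\int_\R\frac{M(x)}{|E(x)|^{2}}\dd x\ge\sum_{B(\xi)=0}\frac{G(\xi)}{K(\xi,\xi)}.
\end{equation}
Both sums are finite, and both bounds are attained.
\end{theorem}

The proof has two parts. One is a quadrature formula at the zeros of $A$ and $B$. This goes back to \cite{HV}, and we keep it. The difficulty lies in the other part, which is to produce functions that touch $G$ at these zeros and have the right type, sign and integrability. In \cite{CL} this is done by writing reciprocals of Laguerre-P\'olya functions as Laplace transforms, and analyzing the sign, growth and support of the resulting frequency functions.

\smallskip

The closest antecedent of our construction is due to Cohn and de Courcy-Ireland \cite[Sections 5 and 6]{CC}. They obtain a minorant of the Gaussian, with nodes at Bessel zeros, as a limit of Hermite interpolation polynomials in $x^2$, and they point out that their technique gives a new proof of the Euclidean results for the Gaussian. Since they also need positive definiteness, they expand each polynomial starting from its largest node. The coefficients then change with the degree, and the limit is controlled by contour integrals and the growth of the Bessel zeros.

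\smallskip

We also interpolate in $x^2$, and two choices remove the analytic work. First, we keep the nodes in a fixed order, so that the interpolants are the partial sums of a single series. This series converges by positivity alone (Lemma \ref{Newton}). Second, we hold back one node and insert it after passing to the limit, which displays the sign and the decay of the error in one formula (Lemma \ref{LM}).

\smallskip

The underlying ideas are old. Hermite interpolation at quadrature nodes solves one-sided problems for polynomials \cite{BD}. The positivity of Newton coefficients is a basic tool in \cite{CK} and \cite{CC}. Deducing convergence from positivity is Bernstein's argument for Taylor series, and it is applied to Newton series with equally spaced nodes in \cite{LMZ}. For the general theory of these series see \cite{Gel}.

\subsection{The Gaussian in Euclidean spaces}
For $\nu>-1$ define entire functions by
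$$A_\nu(z)=\Gamma(\nu+1)\big(\tfrac12z\big)^{-\nu}J_\nu(z),\qquad B_\nu(z)=\Gamma(\nu+1)\big(\tfrac12z\big)^{-\nu}J_{\nu+1}(z),\qquad E_\nu=A_\nu-iB_\nu.$$
Let $K_\nu$ be the corresponding kernel \eqref{kernel}, let $c_\nu=\pi\,2^{-2\nu-1}\Gamma(\nu+1)^{-2}$, and let $\omega_{N-1}=2\pi^{N/2}/\Gamma(N/2)$ be the area of the unit sphere in $\R^N$. When $\F(\x)=e^{-\pi\lambda|\x|^2}$ we abbreviate $U_\nu^{N\pm}(\delta,\F)$ to $U_\nu^{N\pm}(\delta,\lambda)$.

\begin{theorem}[Carneiro and Littmann]\label{Thm2}
Let $\nu>-1$, $N\in\N$ and $\delta,\lambda,\kappa>0$.
\begin{enumerate}
\item[(i)] $U_\nu^{N\pm}(\delta,\lambda)=\kappa^{2\nu+2}\,U_\nu^{N\pm}(\kappa\delta,\kappa^2\lambda)$.
\smallskip
\item[(ii)] $U_\nu^{N\pm}(\delta,\lambda)=\frac12\,\omega_{N-1}\,U_\nu^{1\pm}(\delta,\lambda)$.
\smallskip
\item[(iii)] The values for $N=1$ and $\delta=2$ are
$$U_\nu^{1-}(2,\lambda)=\frac{\Gamma(\nu+1)}{(\pi\lambda)^{\nu+1}}-\sum_{A_\nu(\xi)=0}\frac{e^{-\pi\lambda\xi^2}}{c_\nu K_\nu(\xi,\xi)},\qquad
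U_\nu^{1+}(2,\lambda)=\sum_{B_\nu(\xi)=0}\frac{e^{-\pi\lambda\xi^2}}{c_\nu K_\nu(\xi,\xi)}-\frac{\Gamma(\nu+1)}{(\pi\lambda)^{\nu+1}}.$$
\item[(iv)] The infima $U_\nu^{N\pm}(\delta,\lambda)$ are attained by functions that are radial on $\R^N$.
\end{enumerate}
\end{theorem}

\subsection{Gaussian subordination}
Let $\mu$ be a nonnegative Borel measure on $(0,\infty)$ such that, for some $k\in\N$,
\begin{equation}\label{mu}
\int_0^\infty\frac{\lambda^k}{1+\lambda^{\nu+k+1}}\dd\mu(\lambda)<\infty\quad\text{(for minorants)},\qquad
\int_0^\infty\frac{\lambda^k}{1+\lambda^{k}}\dd\mu(\lambda)<\infty\quad\text{(for majorants)}.
\end{equation}
Put $d=\lceil2\nu+2\rceil$, and let $g_\mu:\R\to\R\cup\{\infty\}$ be such that:
\begin{enumerate}
\item[(Q1)] $g_\mu$ is even;
\item[(Q2)] $g_\mu$ is finite and continuous off the origin and $g_\mu(0)=\limsup_{x\to0}g_\mu(x)$; for majorants, it is finite and continuous at the origin too;
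\item[(Q3)] $\x\mapsto g_\mu(|\x|)$ is a tempered distribution on $\R^d$;
\item[(Q4)] for every Schwartz function $\varphi$ on $\R^d$ that vanishes near the origin,
\begin{equation}\label{Q4}
\int_{\R^d}g_\mu(|\x|)\,\widehat\varphi(\x)\dd\x=\int_{\R^d}\left(\int_0^\infty\lambda^{-d/2}e^{-\pi|\y|^2/\lambda}\dd\mu(\lambda)\right)\varphi(\y)\dd\y.
\end{equation}
\end{enumerate}
Here $\widehat\varphi(\x)=\int\varphi(\y)e^{-2\pi i\x\cdot\y}\dd\y$. When $\F(\x)=g_\mu(|\x|)$ on $\R^N$ we abbreviate $U_\nu^{N\pm}(\delta,\F)$ to $U_\nu^{N\pm}(\delta,\mu)$. We also write $\mu_\kappa(X)=\mu(\kappa X)$.

\begin{theorem}[Carneiro and Littmann]\label{Thm3}
Let $\nu>-1$, $N\in\N$ and $\delta,\kappa>0$, and let $\mu$ and $g_\mu$ be as above.
\begin{enumerate}
\item[(i)] $U_\nu^{N\pm}(\delta,\mu)=\kappa^{2\nu+2}\,U_\nu^{N\pm}(\kappa\delta,\mu_{\kappa^{-2}})$.
\smallskip
\item[(ii)] $\displaystyle U_\nu^{N\pm}(\delta,\mu)=\int_0^\infty U_\nu^{N\pm}(\delta,\lambda)\dd\mu(\lambda)=\tfrac12\,\omega_{N-1}\int_0^\infty U_\nu^{1\pm}(\delta,\lambda)\dd\mu(\lambda)<\infty$.
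\smallskip
\item[(iii)] The infima $U_\nu^{N\pm}(\delta,\mu)$ are attained by functions that are radial on $\R^N$.
\end{enumerate}
\end{theorem}

The proof in \cite{CL} requires the asymptotics of $U_\nu^{1\pm}(2,\lambda)$ in $\lambda$, the Paley-Wiener theorem for distributions, and a decomposition of arbitrary integrable functions of exponential type into differences of squares \cite[Theorem 23]{CL0}. We need none of these. The Newton series applies to $g_\mu$ just as it does to the Gaussian, and optimality follows from the Cauchy-Schwarz inequality at one node.

\smallskip

\noindent{\sc Remark:} The equality case of that inequality shows that the extremal functions in all three theorems are unique (Lemmas \ref{onenode} and \ref{radial}). In particular, ours coincide with those of \cite{CL}. There, uniqueness is drawn from the interpolation formulas of Gon\c{c}alves \cite{Gon}, under extra conditions on $E$ in Theorem \ref{Thm1} and among radial functions in Theorems \ref{Thm2} and \ref{Thm3}.

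\section{Newton series with prescribed nodes}\label{Sec2}

\subsection{Interpolating completely monotone functions}
Let $\Cc$ be the class of smooth functions $f:(0,\infty)\to\R$ for which there is an integer $m\ge0$ with
\begin{equation}\label{CM}
(-1)^jf^{(j)}\ge0\quad\text{for all }j\ge m.
\end{equation}
For Theorems \ref{Thm1} and \ref{Thm2} we only need $f(t)=e^{-\pi\lambda t}$, where $m=0$. Let $t_1,t_2,\dots$ be positive numbers, not necessarily distinct, with $\sum1/t_j<\infty$, and put
\begin{equation}\label{Pi}
\Pi_n(t)=\prod_{j=1}^n\Big(1-\frac t{t_j}\Big),\qquad\Pi(t)=\prod_{j=1}^\infty\Big(1-\frac t{t_j}\Big).
\end{equation}
Starting from $r_0=f$, define numbers $\gamma_n=r_n(t_{n+1})$ and smooth functions
\begin{equation}\label{rec}
r_{n+1}(t)=\frac{r_n(t)-\gamma_n}{1-t/t_{n+1}}=-t_{n+1}\int_0^1r_n'\big(st+(1-s)t_{n+1}\big)\dd s.
\end{equation}
By induction we have Newton's formula
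\begin{equation}\label{finite}
f=\gamma_0\Pi_0+\dots+\gamma_{n-1}\Pi_{n-1}+\Pi_n\,r_n.
\end{equation}
Below, $X\ll Y$ means $|X|\le cY$ with a constant $c$ that may depend on $f$ and on the nodes.

\begin{lemma}\label{Newton}
Let $f\in\Cc$. The series $S=\sum_{n\ge0}\gamma_n\Pi_n$ defines a real entire function with $S(z)\ll\Pi(-|z|)$ on $\C$. The functions $r_n$ converge pointwise on $(0,\infty)$ to a nonnegative, nonincreasing, convex function $r$, and
\begin{equation}\label{division}
f(t)=S(t)+\Pi(t)\,r(t)\qquad(t>0).
\end{equation}
\end{lemma}

\begin{proof}
Differentiating the integral in \eqref{rec}, we see that $(-1)^{j+1}r_n^{(j+1)}\ge0$ implies $(-1)^jr_{n+1}^{(j)}\ge0$. So for $n\ge m$ the function $r_n$ is nonnegative, nonincreasing and convex, and in particular $\gamma_n\ge0$.

Fix $t>0$ and let $q_n=\prod_{j>n}(1-t/t_j)$. Once $n\ge m$ is so large that $t_j>t$ for all $j>n$, we have $0<q_n\le1$, and \eqref{rec} gives
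\begin{equation}\label{telescope}
\frac{r_n(t)}{q_n}-\frac{r_{n+1}(t)}{q_{n+1}}=\frac{\gamma_n}{q_n}\ge\gamma_n\ge0.
\end{equation}
Hence the nonnegative numbers $r_n(t)/q_n$ decrease to a limit $r(t)$, and summing \eqref{telescope} shows that $\sum|\gamma_n|<\infty$. As $q_n\to1$, we have $r_n(t)\to r(t)$. Since $|\Pi_n(z)|\le\Pi(-|z|)$, the series $S$ converges uniformly on compact sets and obeys the stated bound. Now let $n\to\infty$ in \eqref{finite}.
\end{proof}

Since $r$ is monotone, $r$ and $f$ have limits in $\R\cup\{\infty\}$ as $t\to0^+$. We call them $r(0)$ and $f(0)$, so that \eqref{division} also holds at $t=0$.

\subsection{The minorant and the majorant}\label{SecLM}
Let $A$ and $B$ be real entire functions of exponential type at most $\tau$, each with infinitely many zeros, all of them real. Suppose that $A$ is even, $B$ is odd and $A(0)B'(0)\ne0$. Let $a$ be the least positive zero of $A$, and define $\Pi^\pm$ by
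$$\Pi^-(z^2)=\frac{A(z)^2}{A(0)^2\,(1-z^2/a^2)},\qquad\Pi^+(z^2)=\frac{B(z)^2}{B'(0)^2\,z^2}.$$
The functions $\Pi^\pm$ are entire of order at most $\frac12$, equal $1$ at the origin, and have only positive zeros. By Hadamard's theorem they are products of the form \eqref{Pi}. Given $f\in\Cc$, let $S^\pm$ and $r^\pm$ be the corresponding functions from Lemma \ref{Newton}. We now insert the nodes $a^2$ and $0$ that were divided out:
$$L_f(z)=S^-(z^2)+r^-(a^2)\,\Pi^-(z^2),\qquad M_f(z)=S^+(z^2)+r^+(0)\,\Pi^+(z^2).$$
Whenever $M_f$ is mentioned we assume that $f(0)<\infty$, which means that $r^+(0)<\infty$.

\begin{lemma}\label{LM}
The even functions $L_f$ and $M_f$ are a minorant and a majorant of $f(x^2)$ of type $2\tau$. They agree with $f(x^2)$ at the zeros of $A$ and of $B$, respectively, and
\begin{equation}\label{decay}
f(x^2)-L_f(x)\ll\frac{A(x)^2}{x^2}\quad(|x|\ge a/2),\qquad M_f(x)-f(x^2)\ll\frac{B(x)^2}{x^2}\quad(x\in\R).
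\end{equation}
\end{lemma}

\begin{proof}
The functions $\Pi^\pm(z^2)$ have exponential type at most $2\tau$. So do $L_f$ and $M_f$, because $S^\pm(z^2)\ll\Pi^\pm\big((i|z|)^2\big)$. By \eqref{division},
\begin{equation}\label{errors}
\begin{aligned}
f(x^2)-L_f(x)&=\Pi^-(x^2)\,\big\{r^-(x^2)-r^-(a^2)\big\},\\
M_f(x)-f(x^2)&=\Pi^+(x^2)\,\big\{r^+(0)-r^+(x^2)\big\}.
\end{aligned}
\end{equation}
These vanish at the zeros of $A$ and of $B$, respectively. The second lies between $0$ and $r^+(0)\,\Pi^+(x^2)$. For $x\ne\pm a$, the first is a positive constant times
$$A(x)^2\cdot\frac{r^-(x^2)-r^-(a^2)}{a^2-x^2}.$$
This quotient is nonnegative since $r^-$ is nonincreasing. It is at most $r^-(a^2)/(x^2-a^2)$ for $|x|\ge2a$, and it is bounded for $a/2\le|x|\le2a$ since convex functions are locally Lipschitz.
\end{proof}

\section{Proof of Theorem \ref{Thm1}}\label{Sec3}

An entire function $F$ is of \emph{Cartwright class} if $\tau(F)<\infty$ and $\int_\R(1+x^2)^{-1}\log^+|F(x)|\dd x<\infty$. We use three classical theorems.
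\begin{enumerate}
\item[(a)] (Krein \cite{K}; see \cite[Lemma 9]{HV}.) An entire function $F\not\equiv0$ is of Cartwright class if and only if $F$ and $F^*$ have bounded type in $\U$. In that case $\tau(F)=\max\{v(F),v(F^*)\}$.
\smallskip
\item[(b)] (Akhiezer; see \cite[Theorem 7.5.1]{Boas}.) If $F$ is of Cartwright class and $F\ge0$ on $\R$, then $F=WW^*$ for an entire function $W$ with $\tau(W)\le\frac12\tau(F)$.
\smallskip
\item[(c)] (de Branges \cite[Theorem 22]{B}.) Under (P2) and (P4), each of the families $\{K(\xi,\cdot):A(\xi)=0\}$ and $\{K(\xi,\cdot):B(\xi)=0\}$ is an orthogonal basis of $\Hc(E)$.
\end{enumerate}

Let $E$ be a Hermite-Biehler function with (P1)--(P4). Since $|E^*/E|<1$ on $\U$, (P1) and (a) show that $E$ is of Cartwright class with $\tau(E)=v(E)$. The functions $A$ and $B$ meet the requirements of \S\ref{SecLM} with $\tau=\tau(E)$. Indeed, their zeros are real because $|E^*|\ne|E|$ off the real line, and $A(0)B'(0)=\pi K(0,0)>0$. By (c) each of them has $\dim\Hc(E)$ distinct zeros. This number is infinite, since otherwise (P3) would make it both even and odd.

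\smallskip

The next lemma is the known quadrature argument (cf.\ \cite{HV} and \cite[Lemma 14]{CL0}), and we include its proof.

\begin{lemma}\label{quad}
Let $F$ be entire with $\tau(F)\le2\tau(E)$, nonnegative on $\R$, and integrable with respect to $|E(x)|^{-2}\dd x$. Then $F=WW^*$ with $W\in\Hc(E)$, and
\begin{equation}\label{quadrature}
\int_\R\frac{F(x)}{|E(x)|^2}\dd x=\sum_{A(\xi)=0}\frac{F(\xi)}{K(\xi,\xi)}=\sum_{B(\xi)=0}\frac{F(\xi)}{K(\xi,\xi)}.
\end{equation}
\end{lemma}

\begin{proof}
On $\R$ we have $\log^+F\le F|E|^{-2}+2\log^+|E|$, so $F$ is of Cartwright class. By (b), $F=WW^*$ with $\tau(W)\le\tau(E)$. As $|W|^2=F$ on $\R$, the function $W$ is of Cartwright class too. By (a), $W$ and $W^*$ have bounded type and mean type at most $\tau(E)=v(E)$. Thus $W\in\Hc(E)$, and \eqref{quadrature} is Parseval's identity for $W$ in the two bases of (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
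Take $f(t)=e^{-\pi\lambda t}$ in Lemma \ref{LM}. Since $A^2+B^2=|E|^2$ on $\R$, the bounds \eqref{decay} show that $L_f$ and $M_f$ are integrable with respect to $|E(x)|^{-2}\dd x$, as $G$ is.

A minorant or majorant that is not integrable has integral $-\infty$ or $+\infty$, respectively, so we need only consider integrable ones. Formula \eqref{quadrature} applies to such a majorant, because it is nonnegative. It also applies, with absolutely convergent sums, to such a minorant $L$, because $L=M_f-(M_f-L)$ is a difference of two functions covered by Lemma \ref{quad}. Comparison with $G$ at the nodes gives \eqref{main}. For $L_f$ and $M_f$ the values at the nodes are those of $G$, so equality holds and the sums are finite.
\end{proof}

\section{Proof of Theorem \ref{Thm2}}

\subsection{Preliminaries}
We work with a general $f\in\Cc$, so that the same lemmas serve for Theorem \ref{Thm3}.

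\subsubsection{Homogeneous spaces}
We take the following facts from de Branges' theory of homogeneous spaces (see \cite[Section 50]{B} and \cite[Section 5]{HV}). The function $E_\nu$ is Hermite-Biehler, satisfies (P1)--(P3) and has $\tau(E_\nu)=1$. Moreover,
\begin{equation}\label{isometry}
\|W\|_{E_\nu}^2=c_\nu\int_\R|W(x)|^2\,|x|^{2\nu+1}\dd x\qquad\big(W\in\Hc(E_\nu)\big).
\end{equation}
From $J_\nu(x)=\sqrt{2/(\pi x)}\,\{\cos(x-\frac{\pi\nu}2-\frac\pi4)+o(1)\}$ as $x\to\infty$, we get $|E_\nu(x)|^{-2}\sim c_\nu|x|^{2\nu+1}$ as $|x|\to\infty$. The same formula shows that $A_\nu/E_\nu$ and $B_\nu/E_\nu$ are not in $L^2(\R)$, which gives (P4).

\subsubsection{Optimality from one node}
The next lemma adapts the familiar use of a reproducing kernel to bound the integral of a nonnegative function by one of its values (cf.\ \cite{HV}).

\begin{lemma}\label{onenode}
Let $E$ be a Hermite-Biehler function with {\rm (P1)--(P4)} and $w=|E|^{-2}$, or let $E=E_\nu$ and $w(x)=c_\nu|x|^{2\nu+1}$. Let $f\in\Cc$ be such that $f(x^2)w(x)$ is integrable near $0$. Among the minorants $F$ of $f(x^2)$ of type $2\tau(E)$, the integral $\int_\R|f(x^2)-F(x)|\,w(x)\dd x$ has a finite minimum, attained exactly at $F=L_f$. If $f(0)<\infty$, the same holds for majorants and $M_f$.
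\end{lemma}

\begin{proof}
The errors of $L_f$ and $M_f$ are finite by \eqref{decay}. Let $F$ be a competitor with finite error. Put $D=L_f-F$ and $\xi=a$ for minorants, and $D=F-M_f$ and $\xi=0$ for majorants. Then $D(\xi)\ge0$, and we must show that $\int Dw>0$ unless $D\equiv0$.

By \eqref{kernel}, $K(\xi,x)$ is a nonzero real multiple of $A(x)/(x-a)$ in the first case and of $B(x)/x$ in the second. Also $D(x)\ge L_f(x)-f(x^2)$ in the first case and $D(x)\ge f(x^2)-M_f(x)$ in the second. Hence \eqref{decay}, together with the fact that $A$ has no zeros in $[-a/2,a/2]$, gives a constant $c>0$ with
$$D(x)+c\,K(\xi,x)^2\ge0\qquad(x\in\R).$$
This function is integrable against $w$, and hence against $|E|^{-2}$. By Lemma \ref{quad} it equals $|W(x)|^2$ for some $W\in\Hc(E)$. Using \eqref{isometry} for the power weight, and then the Cauchy-Schwarz inequality, we get
$$\int_\R D(x)\,w(x)\dd x=\|W\|_E^2-c\,K(\xi,\xi)\ge\frac{|W(\xi)|^2}{K(\xi,\xi)}-c\,K(\xi,\xi)=\frac{D(\xi)}{K(\xi,\xi)}\ge0.$$
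If the integral vanishes, then $W$ is a multiple of $K(\xi,\cdot)$ and $D(\xi)=0$. So $D$ is a multiple of $K(\xi,\cdot)^2$ that vanishes at $\xi$, and $D\equiv0$.
\end{proof}

\subsubsection{Restriction to lines}
An even entire function $F$ on $\C$ has the entire \emph{radial extension} $\z\mapsto F(\zeta)$ to $\C^N$, where $\zeta^2=z_1^2+\dots+z_N^2$ (cf.\ \cite[Section 6]{HV}).

\begin{lemma}\label{radial}
Let $f\in\Cc$ be such that $f(x^2)|x|^{2\nu+1}$ is integrable near $0$, and let $\F(\x)=f(|\x|^2)$ on $\R^N$. Form $L_f$ with $E=E_\nu$. Its radial extension is the unique minorant of $\F$ of type $2$ that minimizes \eqref{error}, and
\begin{equation}\label{value}
U_\nu^{N-}(2,\F)=\tfrac12\,\omega_{N-1}\int_\R\big|f(x^2)-L_f(x)\big|\,|x|^{2\nu+1}\dd x<\infty.
\end{equation}
If $f(0)<\infty$, the same holds for majorants, $M_f$ and $U_\nu^{N+}(2,\F)$.
\end{lemma}

\begin{proof}
Radial extension does not increase the type, because $|\zeta|\le\|\z\|$. To check this inequality we may multiply $\z=\x+i\y$ by a unimodular number so that $\zeta^2\ge0$, and then $\zeta^2=|\x|^2-|\y|^2\le|\x|^2\le\|\z\|^2$. Thus the extension of $L_f$ is a minorant of $\F$ of type $2$.

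Let $F$ be any minorant of $\F$ of type $2$. For each unit vector $\uu\in\R^N$ we have $\|z\uu\|=|z|$, so $z\mapsto F(z\uu)$ is a minorant of $f(x^2)$ of type $2$. In polar coordinates the error \eqref{error} is
$$\frac12\int_{|\uu|=1}\int_\R\big|f(x^2)-F(x\uu)\big|\,|x|^{2\nu+1}\dd x\dd\sigma(\uu),$$
where $\sigma$ is surface measure. By Lemma \ref{onenode} this is at least the right-hand side of \eqref{value}. Equality holds exactly when $F(x\uu)\equiv L_f(x)$ for almost every $\uu$, hence for every $\uu$ by continuity. The same argument applies to majorants.
\end{proof}

\subsection{Proof of Theorem \ref{Thm2}}
Replacing $\F(\x)$ and $F(\x)$ by $\F(\kappa\x)$ and $F(\kappa\x)$ multiplies the type by $\kappa$ and the error \eqref{error} by $\kappa^{-2\nu-2}$. This proves (i) and reduces (ii) and (iv) to $\delta=2$, where they follow from Lemma \ref{radial} with $f(t)=e^{-\pi\lambda t}$.

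For (iii), apply Lemma \ref{quad} and \eqref{isometry} to the nonnegative functions $M_f$ and $M_f-L_f$. It follows that the integrals of $M_f$ and $L_f$ against $c_\nu|x|^{2\nu+1}$ equal their integrals against $|E_\nu(x)|^{-2}$, which are the sums in \eqref{main}. It remains to use \eqref{value} and
\begin{equation}\label{gauss}
\int_\R e^{-\pi\lambda x^2}|x|^{2\nu+1}\dd x=\frac{\Gamma(\nu+1)}{(\pi\lambda)^{\nu+1}}.
\end{equation}
This proves the theorem. \qed

\section{Proof of Theorem \ref{Thm3}}

\subsection{Preliminaries}
Write $f_\lambda(t)=e^{-\pi\lambda t}$. We first translate (Q1)--(Q4) into a statement about derivatives.

\begin{lemma}\label{structure}
There are $f\in\Cc$ and $m\in\N$ such that $g_\mu(x)=f(x^2)$ on $\R$ and
\begin{equation}\label{derivs}
f^{(n)}(t)=\int_0^\infty f_\lambda^{(n)}(t)\dd\mu(\lambda)\qquad(t>0,\ n\ge m).
\end{equation}
Moreover, $f(x^2)|x|^{2\nu+1}$ is integrable near $0$.
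\end{lemma}

\begin{proof}
Either condition in \eqref{mu} makes $\rho(\lambda)=\min\{\lambda^k,\lambda^{-\nu-1}\}$ integrable with respect to $\mu$. Put
$$h_\lambda(t)=\begin{cases}e^{-\pi\lambda t}-\sum_{j<k}(-\pi\lambda t)^j/j!&\text{if }\lambda\le1,\\ e^{-\pi\lambda t}&\text{if }\lambda>1,\end{cases}
\qquad\quad h(t)=\int_0^\infty h_\lambda(t)\dd\mu(\lambda).$$
The function $h_\lambda$ and each of its derivatives are $O(\rho(\lambda))$, locally uniformly in $t>0$. So $h$ is smooth and satisfies \eqref{derivs} for $n\ge k$. For $\lambda\le1$ we have $|h_\lambda(|\x|^2)|\le\rho(\lambda)(\pi|\x|^2)^k$. For $\lambda>1$ we have $\int_{\R^d}h_\lambda(|\x|^2)\dd\x=\lambda^{-d/2}\le\rho(\lambda)$. Hence $h(|\x|^2)$ is a tempered distribution on $\R^d$. The first of these bounds and \eqref{gauss} also show that $h(x^2)|x|^{2\nu+1}$ is integrable near $0$.

Let $\varphi$ be as in (Q4). Polynomials integrate to zero against $\widehat\varphi$, so the two bounds and Fubini's theorem give
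$$\int_{\R^d}h(|\x|^2)\,\widehat\varphi(\x)\dd\x=\int_0^\infty\int_{\R^d}\lambda^{-d/2}e^{-\pi|\y|^2/\lambda}\,\varphi(\y)\dd\y\dd\mu(\lambda).$$
This equals the right-hand side of \eqref{Q4}, since $\lambda^{-d/2}e^{-\pi|\y|^2/\lambda}=O(\rho(\lambda))$ on the support of $\varphi$. Therefore the Fourier transform of $g_\mu(|\x|)-h(|\x|^2)$ is supported at the origin, and this difference is a polynomial. Being radial and continuous for $\x\ne0$, it equals $p(|\x|^2)$ there, for a real polynomial $p$. Take $f=h+p$ and $m>\max\{k,\deg p\}$. Then \eqref{derivs} holds and implies \eqref{CM}, and (Q2) gives $g_\mu(0)=f(0)$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm3}}
By the preceding proof, two choices of $g_\mu$ differ by an even polynomial, so $U_\nu^{N\pm}(\delta,\mu)$ does not depend on the choice. The function $g_\mu(\kappa x)$ satisfies (Q1)--(Q4) for $\mu_{\kappa^{-2}}$, the image of $\mu$ under $\lambda\mapsto\kappa^2\lambda$. So the dilation used for Theorem \ref{Thm2} proves (i) and reduces (ii) and (iii) to $\delta=2$. Let $f$ be given by Lemma \ref{structure}; in the majorant problem $f(0)<\infty$ by (Q2). Lemma \ref{radial} then gives (iii) and the finiteness in (ii).

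\smallskip

It remains to show that the construction commutes with integration in $\lambda$. Fix one of the products $\Pi^\pm$ and a point $t>0$. Let $r_n,r$ be the functions of Lemma \ref{Newton} for $f$, and $r_{n,\lambda},r_\lambda$ those for $f_\lambda$. Iterating \eqref{rec} expresses $r_n(t)$ as the integral of $(-1)^nf^{(n)}$ against a nonnegative measure that does not depend on $f$. By \eqref{derivs} and Tonelli's theorem,
$$r_n(t)=\int_0^\infty r_{n,\lambda}(t)\dd\mu(\lambda)\qquad(n\ge m).$$
By \eqref{telescope}, $r_{n,\lambda}(t)/q_n$ decreases to $r_\lambda(t)$ from an index that does not depend on $\lambda$. Dominated convergence gives $r(t)=\int_0^\infty r_\lambda(t)\dd\mu(\lambda)$, and monotone convergence extends this to $t=0$. Substituting in \eqref{errors}, we obtain
$$f(x^2)-L_f(x)=\int_0^\infty\big\{f_\lambda(x^2)-L_{f_\lambda}(x)\big\}\dd\mu(\lambda)\qquad(x\ne0)$$
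in the minorant problem, and the same identity with $M$ in place of $L$ in the majorant problem. In each case the integrand has one sign. Integrating against $|x|^{2\nu+1}\dd x$ and using Tonelli's theorem and \eqref{value}, we arrive at (ii). \qed

\end{document}
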